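\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\LRP}{\mathit{LRP}}
\newcommand{\LRPtwo}{\mathit{LRP}_2}
\newcommand{\Edge}[1]{\stackrel{#1}{\rightarrow}}
\newcommand{\BEdge}[1]{\stackrel{#1}{\leftarrow}}
\newcommand{\view}{\mathit{view}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Small Models for the Logic of Reachable Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The logic $\LRPtwo$ of Yorsh, Rabinovich, Sagiv, Meyer and Bouajjani describes linked
data-structures by constraining the neighborhoods of nodes reached along regular paths.
We give a short, self-contained proof of their theorem that $\LRPtwo$ is decidable.
The known proof builds a tree-like model and then uses the decidability of monadic
second-order logic on trees. Ours needs neither step. We color a given model, keep a bounded
number of its nodes, and reconnect them. The nodes to keep are found by the pigeonhole
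principle. This gives an explicit elementary bound on the size of a smallest model.
\end{abstract}

\section{Introduction}

Invariants of pointer programs often combine a global statement with a local one: every object
that can be reached in a certain way must have a neighborhood of a certain shape. Yorsh,
Rabinovich, Sagiv, Meyer and Bouajjani~\cite{YRSMB06} introduced the \emph{Logic of Reachable
Patterns} ($\LRP$) to express such invariants. They showed that the full logic is undecidable.
Their main theorem is that a fragment, $\LRPtwo$, is decidable, although it speaks about
arbitrary graphs with any number of pointer fields.

Their proof first puts the formula in a normal form. It then splits the witness paths of a
model, repairs the result by repeatedly merging nodes and adding edges, and shows that the
graph stays close to a tree. Finally, it translates the formula into monadic second-order logic
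(MSO), encodes the tree-like graphs as trees, and applies Rabin's theorem~\cite{Rabin}.

This paper proves the theorem by shrinking a model in a single step. A shortest witness path
visits each node at most once per automaton state, so the part of a model that matters has
bounded degree. A bounded number of colors can then record all the local information that the
formula needs. We cut every edge in two, select a small set of nodes whose half-edges still
match up, and pair these half-edges again. Any pairing of matching halves gives a model.

The new proof has the following features.
\begin{itemize}
\item It covers all of $\LRPtwo$ as defined in~\cite{YRSMB06}. This includes boolean
combinations, backward steps, negated tests, and cyclic or disconnected patterns.
\item It uses no normal form, repair process, tree-width, MSO or tree automata. Its only
prerequisite is the conversion of regular expressions to finite automata.
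\item It bounds the size of a smallest model explicitly, so exhaustive search is a decision
procedure.
\end{itemize}
The coloring and the counting of half-edges adapt techniques developed for description
logics~\cite{GIM18} and for two-variable logic~\cite{PH05}.

Section~\ref{Sec:logic} recalls the logic, and Section~\ref{Sec:decidable} contains the whole
proof. Section~\ref{Sec:limits} describes the scope of the method, and
Section~\ref{Sec:related} gives the sources of the ideas that we use.

\section{The $\LRP$ Logic}\label{Sec:logic}

The definitions in this section are those of~\cite{YRSMB06}.

\subsection{Syntax and Semantics of $\LRP$}

A vocabulary $\tau=\langle C,U,F\rangle$ consists of constants, unary relation symbols and
binary relation symbols. A \textbf{graph} is a finite or infinite $\tau$-structure. Several
constants may name the same node. The \textbf{atoms} are $t=t'$, $u(t)$ and $t\Edge{f}t'$, where
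$u\in U$, $f\in F$, and $t,t'$ are variables or constants.

A \textbf{letter} is a step $\Edge{f}$ or $\BEdge{f}$, or one of the \textbf{tests} $u$,
$\neg u$, $c$, $\neg c$, where $c\in C$. The letter $\Edge{f}$ \emph{leads} from $x$ to $y$ if
there is an $f$-edge from $x$ to $y$, and $\BEdge{f}$ does so if there is an $f$-edge from $y$
to $x$. A test leads from $x$ to $x$ if it holds at $x$; the test $c$ holds exactly at the node
named by $c$. A \textbf{routing expression} $R$ is a regular expression over the letters. An
\textbf{$R$-path} is a sequence of nodes $x_0,\dots,x_t$ for which some word $w_1\cdots w_t$ of
$R$ has $w_i$ leading from $x_{i-1}$ to $x_i$ for every $i$.

\begin{definition}
A \textbf{pattern} is a formula $N\Rightarrow\psi$ in variables $v_0,\dots,v_l$, where $N$ is a
conjunction of atoms $v_i\Edge{f}v_j$ and $\psi$ is a boolean combination of atoms.
A \textbf{reachability constraint} has the form $c[R](N\Rightarrow\psi)$.
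A tuple of nodes $\bar b=(b_0,\dots,b_l)$ \textbf{violates} it if there is an $R$-path from $c$
to $b_0$, $N(\bar b)$ is true, and $\psi(\bar b)$ is false. The constraint is true in a graph if
no tuple violates it. The formulas of $\LRP$ are built from such constraints by boolean
connectives.
\end{definition}

\subsection{The $\LRPtwo$ Fragment}

The \emph{distance} between two variables in $N$ is measured in the undirected graph that joins
$v_i$ and $v_j$ whenever $N$ has a conjunct $v_i\Edge{f}v_j$.

\begin{definition}\label{def:fragment}
The fragment $\LRPtwo$ allows three kinds of patterns $N\Rightarrow\psi$:
\begin{itemize}
\item \textbf{(negative)} every occurrence of an atom in $\psi$ is negative;
\item \textbf{(edge)} $\psi$ is $v_i\Edge{f}v_j$, with $v_i,v_j$ at distance at most $1$ in $N$;
\item \textbf{(equality)} $\psi$ is $v_i=v_j$, with $v_i,v_j$ at distance at most $2$ in $N$.
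\end{itemize}
\end{definition}

For instance, the equality pattern $(v_0\Edge{f}v_1)\land(v_0\Edge{f}v_2)\Rightarrow v_1=v_2$
allows $v_0$ at most one $f$-successor. Well-formedness of a heap is itself expressed by an
$\LRPtwo$ formula~\cite{YRSMB06}, so satisfiability over heaps is a special case of
satisfiability over graphs.

\section{Decidability of $\LRPtwo$}\label{Sec:decidable}

\begin{theorem}\label{the:main}
From an $\LRPtwo$ formula $\phi$ one can compute a number $M$ such that, if $\phi$ has a model,
then it has one with at most $M$ nodes. Hence satisfiability and validity of $\LRPtwo$ formulas
are decidable.
\end{theorem}

The argument has three steps.
\begin{enumerate}
\item Show that a suitably colored undirected graph can be rewired into a small one that looks
the same locally (Lemmas~\ref{lem:blocks} and~\ref{lem:rewire}). This step involves no logic.
\item Apply this to the witness paths in a model $G$ of $\phi$, to obtain a small graph $H$
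(Section~\ref{Sec:construction}).
\item Check that each constraint of $\phi$ has the same truth value in $H$ as in $G$
(Lemmas~\ref{lem:false} and~\ref{lem:true}).
\end{enumerate}

\subsection{Rewiring Colored Graphs}

We start with a weak form of a classical fact about zero-sum sequences.

\begin{lemma}\label{lem:blocks}
Let $V$ be finite, and let $\delta\colon V\to\{-1,0,1\}^d$ have sum $0$. Then $V$ can be
partitioned into blocks of size at most $2^{2^d}$, on each of which $\delta$ has sum $0$.
\end{lemma}

\begin{proof}
Begin with singleton blocks, and treat the coordinates in turn. Suppose that the blocks have size
at most $s$ and sum to $0$ in the coordinates treated so far. The \emph{weight} of a block is its
sum in the next coordinate. The weights lie in $[-s,s]$ and add up to $0$.

List the blocks, choosing one of weight $\le0$ when the running total is positive, and one of
weight $\ge0$ otherwise. This is possible because the unlisted weights add up to minus the
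running total. The total stays among the $2s$ integers in $(-s,s]$, so it repeats a value within
the first $2s$ steps, unless the list ends earlier with total $0$. In either case, some nonempty
set of at most $2s$ blocks has total weight $0$. Unite these blocks, set the union aside, and
repeat with the others.

The new blocks have size at most $s'=2s^2$, that is, $2s'=(2s)^2$. Starting from $s=1$, we have
$2s=2^{2^d}$ after $d$ coordinates. \qed
\end{proof}

Undirected graphs have no loops or parallel edges. We call two nodes of an undirected graph
\textbf{linked} if they are equal or adjacent.

\begin{lemma}[Rewiring]\label{lem:rewire}
Let $n\ge2$. Let $B$ be a finite undirected graph on a set $V$, colored with at most $k$ colors
so that distinct nodes at distance at most $n^2$ have distinct colors. Let $Z\subseteq V$, and put
$d=4^{(k+1)^{n^2}}$. Then there are a set $W$ with $Z\subseteq W\subseteq V$ and
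$|W|\le|Z|\cdot2^{2^d}$, and an undirected graph $B'$ on $W$, with the following properties.
\begin{enumerate}
\item[(a)] For each $x\in W$, the nodes linked to $x$ in $B'$ have pairwise distinct colors, and
these are exactly the colors of the nodes linked to $x$ in $B$.
\item[(b)] For each $X\subseteq W$ with $|X|\le n$, some color-preserving map $h\colon X\to V$
takes nodes linked in $B'$ to nodes linked in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\view(x)$ be the set of color sequences of the walks in $B$ that start at $x$ and have at
most $n^2$ nodes, counted with repetition. The view of a node determines its color. There are at
most $(k+1)^{n^2}$ such sequences, and hence at most $d$ ordered pairs of views.

Give each node $x$ one \emph{half-edge} for each of its neighbors $y$, of \emph{type}
$(\view(x),\view(y))$. Since $x$ and its neighbors have pairwise distinct colors, the two entries
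of a type differ, and $x$ has at most one half-edge of each type. Define a vector $\delta(x)$
whose coordinate $(\alpha,\beta)$ is the number of half-edges of $x$ of type $(\alpha,\beta)$,
minus the number of type $(\beta,\alpha)$. The two halves of an edge cancel, so $\delta$ has sum
$0$ on $V$. Apply Lemma~\ref{lem:blocks}, and let $W$ be the union of the blocks that meet $Z$.

The nodes of $W$ have as many half-edges of type $(\alpha,\beta)$ as of the opposite type
$(\beta,\alpha)$. Pair the half-edges of opposite types arbitrarily, and let each pair be an edge
of $B'$. Thus each $x\in W$ trades each of its neighbors in $B$ for a node with the same view.
The new neighbors have the colors of the old ones, so they differ from $x$ and from each other.
This proves~(a).

Next, the color sequence of any walk $x_1,\dots,x_t$ in $B'$ with $t\le n^2$ belongs to
$\view(x_1)$. This is clear for $t=1$. For $t>1$, the color sequence of $x_2,\dots,x_t$ belongs
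to $\view(x_2)$ by induction, and $x_1$ has a neighbor in $B$ with that view.

To prove (b), we define $h$ separately on each connected component of the subgraph of $B'$
induced by $X$. Traversing every edge of the component twice gives a walk $x_1,\dots,x_t$ through
all its nodes and edges, with $t\le n(n-1)+1\le n^2$. Take a walk $y_1,\dots,y_t$ in $B$ with the
same colors, and put $h(x_i)=y_i$. If $x_i=x_j$, then $y_i$ and $y_j$ have the same color and are
at distance at most $n^2$, so $y_i=y_j$. Hence $h$ is well defined, and it preserves colors and
adjacency. \qed
\end{proof}

\subsection{Construction}\label{Sec:construction}

Fix $\phi$, and discard the symbols that do not occur in it. For each constraint
$\gamma=c[R](N\Rightarrow\psi)$ of $\phi$, take a nondeterministic automaton $A_\gamma$ for $R$,
without $\epsilon$-transitions and with one initial state $q_\gamma$. Make the state sets
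disjoint. Let $n\ge2$ bound the sum of the number of symbols, the number of states, and the numbers
of variables of all the constraints.

A \emph{configuration} of a graph is a pair $(x,q)$ of a node and a state. There is a \emph{move}
$(x,q)\to(y,q')$ if the letter of some transition from $q$ to $q'$ leads from $x$ to $y$. The
\emph{start} of $\gamma$ is $(c,q_\gamma)$. A configuration is \emph{reachable} if a sequence of
moves leads to it from the start of some constraint. Thus there is an $R$-path from $c$ to $x$
exactly when $(x,q)$ is reachable for an accepting state $q$ of $A_\gamma$.

Let $G$ be a model of $\phi$, possibly infinite.

\paragraph{Witnesses.}
For each constraint $\gamma$ that is false in $G$, choose a violating tuple $\bar a$, and name its
entries by fresh constants. Choose also a shortest sequence of moves from the start of $\gamma$
to a configuration $(a_0,q)$ with $q$ accepting, and call it the \emph{witness} of $\gamma$. No
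witness repeats a configuration, and different witnesses use different states. So at most one
witness move enters any configuration, and at most one leaves it.

Let $Z$ be the set of nodes named by old or fresh constants; then $|Z|\le n$. Let $V$ be the
finite set that consists of $Z$ and the nodes that occur in witnesses. Define an undirected graph
$B$ on $V$ by joining two distinct nodes if both are in $Z$, or if a witness move goes from one to
the other. Each node belongs to at most $n$ configurations, so its degree in $B$ is at most $3n$.

\paragraph{Colors.}
A ball of radius $n^2$ in $B$ has at most $K=(3n+1)^{n^2}$ nodes. We can therefore greedily assign
numbers $\nu(x)\in\{1,\dots,K\}$ so that distinct nodes at distance at most $n^2$ get distinct
numbers. For $x,y$ linked in $B$, let the \emph{record} $D(x,y)$ list
\begin{itemize}
\item the letters that lead from $x$ to $y$ in $G$, including tests of fresh constants;
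\item the pairs $(q,q')$ such that $(x,q)\to(y,q')$ is a witness move;
\item the set $Q(x)$ of states $q$ such that $(x,q)$ is reachable in $G$.
\end{itemize}
The \emph{color} of $x$ is the pair
\[
\bigl(\,\nu(x),\ \{(\nu(y),D(x,y)) \mid y\text{ is linked to }x\text{ in }B\}\,\bigr).
\]
There are at most $2^{n^2+3n}$ records, and hence at most $k=(K\cdot2^{n^2+3n})^{3n+2}$ colors.
The nodes linked to $x$ have distinct numbers, so
\begin{equation}\label{eq:record}
\text{$D(x,y)$ depends only on the color of $x$ and the color of $y$.}
\end{equation}
Taking $y=x$, we see that the color of $x$ determines $Q(x)$ and the tests that hold at $x$. In
particular, a node of $Z$ is the only node of its color.

\paragraph{The Small Graph.}
Apply Lemma~\ref{lem:rewire} to obtain $W$ and $B'$. By~(a), every pair $(x,y)$ linked in $B'$ has
a \emph{counterpart}: a pair $(x',y')$ linked in $B$ such that $x'$ has the color of $x$ and $y'$
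has the color of $y$. We may even take $x'=x$. By~\eqref{eq:record}, all counterparts of $(x,y)$
have the same record, which we denote by $D'(x,y)$.

The graph $H$ has node set $W$, and inherits its constants and unary relations from $G$. It has an
$f$-edge from $x$ to $y$ exactly when $x,y$ are linked in $B'$ and $D'(x,y)$ lists $\Edge{f}$.
So in $H$ letters lead only between nodes linked in $B'$. Moreover, if $(x',y')$ is a counterpart
of $(x,y)$, then
\begin{equation}\label{eq:letters}
\text{the same letters lead from $x$ to $y$ in $H$ as from $x'$ to $y'$ in $G$.}
\end{equation}
For $\Edge{f}$ this is the definition, and for $\BEdge{f}$ it is the definition applied to
$(y,x)$. For tests, note that linked nodes are equal exactly when their colors are equal, and that
the color of a node determines which tests hold there.

\subsection{Preservation of Constraints}

\begin{lemma}\label{lem:false}
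A constraint $\gamma=c[R](N\Rightarrow\psi)$ of $\phi$ that is false in $G$ is false in $H$.
\end{lemma}

\begin{proof}
We show that the chosen tuple $\bar a$ still violates $\gamma$. Any two nodes of $Z$ are linked in
$B$. Their colors are unique, so by~(a) they are linked in $B'$. By~\eqref{eq:letters}, $G$ and
$H$ induce the same structure on $Z$. Hence $N(\bar a)$ is true and $\psi(\bar a)$ is false in $H$.

It remains to find an $R$-path from $c$ to $a_0$. \emph{Mark} $(x,q)\to(y,q')$ whenever $x,y$ are
linked in $B'$ and $D'(x,y)$ lists $(q,q')$. By~\eqref{eq:letters}, this is a move of $H$. For
fixed $x\in W$, property~(a) gives a color-preserving bijection $y\mapsto y'$ from the nodes linked
to $x$ in $B'$ to those linked to $x$ in $B$. It satisfies $D'(x,y)=D(x,y')$ and
$D'(y,x)=D(y',x)$. So $(x,q)$ has as many incoming marked moves as it had incoming witness moves,
and likewise for outgoing moves.

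Follow the marked moves from the start of $\gamma$. None enters the start, and at most one enters
any other configuration, so no configuration repeats. As $H$ is finite, we stop at a configuration
with no outgoing marked move. Its state belongs to $A_\gamma$, and either it is the start or it has
an incoming marked move. In $G$ it therefore lies on the witness of $\gamma$ and has no outgoing
witness move. So it is the last configuration $(a_0,q)$ of that witness, and $q$ is accepting. \qed
\end{proof}

\begin{lemma}\label{lem:true}
A constraint $\gamma=c[R](N\Rightarrow\psi)$ of $\phi$ that is true in $G$ is true in $H$.
\end{lemma}

\begin{proof}
First, if $(x,q)$ is reachable in $H$, then $q\in Q(x)$. This holds for the starts. Suppose that
$q\in Q(x)$ and that $(x,q)\to(y,q')$ is a move of $H$. Take a counterpart $(x,y')$ of $(x,y)$.
By~\eqref{eq:letters}, $(x,q)\to(y',q')$ is a move of $G$, so $q'\in Q(y')=Q(y)$.

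Now suppose that $H$ has an $R$-path from $c$ to $b_0$ and satisfies $N(\bar b)$. Apply~(b) to the
set $X$ that consists of the entries of $\bar b$ and the nodes named by the constants of $\phi$.
The resulting map $h$ preserves colors, so it fixes named nodes and preserves unary relations. It
sends linked pairs to counterparts, so it preserves edges by~\eqref{eq:letters}. Thus
\begin{equation}\label{eq:atoms}
\text{every atom true of $\bar b$ in $H$ is true of $h(\bar b)$ in $G$.}
\end{equation}
In particular, $G$ satisfies $N(h(\bar b))$. By the first paragraph, $Q(h(b_0))=Q(b_0)$ contains an
accepting state of $A_\gamma$, so $G$ has an $R$-path from $c$ to $h(b_0)$. Since $\gamma$ is true
in $G$, so is $\psi(h(\bar b))$. We deduce $\psi(\bar b)$ in $H$ for each kind of pattern.
\begin{itemize}
\item \emph{Negative.} Making fewer atoms true cannot make $\psi$ false, so~\eqref{eq:atoms}
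suffices.
\item \emph{Edge.} As $N(\bar b)$ holds, $b_i$ and $b_j$ are linked in $B'$. The counterpart
$(h(b_i),h(b_j))$ carries an $f$-edge in $G$. By~\eqref{eq:letters}, so does $(b_i,b_j)$ in $H$.
\item \emph{Equality.} As $N(\bar b)$ holds, $b_i$ and $b_j$ are linked in $B'$ to a common node.
They have the same color, because $h(b_i)=h(b_j)$. By~(a), they are equal. \qed
\end{itemize}
\end{proof}

\begin{proof}[of Theorem~\ref{the:main}]
By Lemmas~\ref{lem:false} and~\ref{lem:true}, $G$ and $H$ agree on every constraint of $\phi$, so
$H\models\phi$. The graph $H$ has at most $M=n\cdot2^{2^d}$ nodes, and $n$, $k$ and $d$ are computed
from $\phi$ alone. A constraint can be evaluated in a finite graph by computing the reachable
configurations and trying all tuples. So we decide satisfiability by trying all graphs with at most
$M$ nodes. Finally, $\phi$ is valid exactly when the $\LRPtwo$ formula $\neg\phi$ is
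unsatisfiable. \qed
\end{proof}

\subsection{Complexity}

We can take $n$ linear in the length of $\phi$. Then $k$ is exponential, $d$ is doubly exponential,
and $M$ is four-fold exponential in a polynomial of that length. So the procedure is elementary.

A classical result saves one exponential. The Steinitz lemma, in the form of Grinberg and
Sevastyanov~\cite{GS80}, states that finitely many vectors of norm at most $1$ in a $d$-dimensional
normed space, with sum $0$, can be ordered so that all partial sums have norm at most $d$. For the
maximum norm and the vectors of Lemma~\ref{lem:blocks}, the partial sums then take at most
$(2d+1)^d$ values. The same pigeonhole step gives blocks of at most that size
(cf.~\cite[Lemma~2]{EHK18}). Hence every satisfiable formula has a model of triply exponential size,
and satisfiability is in \textsc{3NExpTime}. We do not claim that this is optimal.

\section{Limitations and Further Extensions}\label{Sec:limits}

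Definition~\ref{def:fragment} is used only in the three cases that end the proof of
Lemma~\ref{lem:true}. There we show that the converse of~\eqref{eq:atoms} holds for edge atoms at
distance at most $1$ in $N$, and for equalities at distance at most $2$. The converse also holds for
the atoms $u(t)$ and $t=c$, because colors determine them. Thus the same proof gives
Theorem~\ref{the:main} for all patterns in which each atom that occurs positively in $\psi$ is of
one of these four kinds. For example, $\psi$ may be a disjunction of equalities which says that a
node has at most two predecessors.

Exhaustive search is not a practical algorithm, whereas the translation of~\cite{YRSMB06} can be
passed to an existing MSO solver. Also, our graph $H$ need not be tree-like, so the construction
does not yield the tree-like model property that~\cite{YRSMB06} uses as an intermediate step. That
property is of independent interest, and Appendix~\ref{app:tree} gives a short proof of it with the
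original bound. Nothing in Section~\ref{Sec:decidable} depends on the appendix.

\section{Related Work}\label{Sec:related}

The decidability of $\LRPtwo$ is due to Yorsh et al.~\cite{YRSMB06}; see also their journal
paper~\cite{YRSMB07}. The only published proof that we know is theirs, through MSO on trees.
Charatonik and Witkowski~\cite{CW16} compare the logic with a combination of two-variable logic and
Datalog. They report a \textsc{NExpTime} lower bound and an elementary upper bound for it, and
mention a doubly exponential procedure that its authors announced but did not publish.

We keep three ideas from~\cite{YRSMB06}. Violating tuples are named by fresh constants, a shortest
witness visits a node at most once per state, and negative patterns are pulled back along
homomorphisms. In~\cite{YRSMB06} the second idea bounds the number of edges at named nodes. We apply
it at every node.

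Gogacz, Ib\'a\~nez-Garc\'ia and Murlak~\cite[Theorem~1]{GIM18} show that, once nearby nodes have
distinct colors, edges can be redirected between nodes with isomorphic neighborhoods without creating
matches of small conjunctive queries. This use of colors goes back to Gogacz and
Marcinkowski~\cite{GM13}. Property~(b) of Lemma~\ref{lem:rewire} is a form of their principle, proved
here by lifting a single walk. Redirection alone would not suffice for $\LRPtwo$, since it can give a
node additional predecessors and can disconnect a witness. Property~(a) prevents both.

Balancing edge types against their opposites, with colors to rule out loops and parallel edges, is
part of Pratt-Hartmann's analysis of two-variable logic with counting~\cite{PH05,PH09}. Exchanging
edges between places that look alike also appears in the work of Fagin, Stockmeyer and Vardi on monadic
NP~\cite{FSV95}. Lemma~\ref{lem:false} certifies a path in a finite graph by local degree conditions.
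This is the idea behind the monadic NP definitions of reachability for undirected graphs, due to
Kanellakis, and for directed graphs of bounded degree; see Ajtai and Fagin~\cite{AF90}. Our
contribution is to combine these tools into a direct proof for $\LRPtwo$.

\section{Conclusions}

The decidability of $\LRPtwo$ can be explained without trees. Once a model is colored, each constraint
keeps its truth value for local reasons. A false constraint stays false because a marked path in a
finite graph must end, and only one end is available. A true constraint stays true because a small
violation would lift to the original model. The only global requirement is that the half-edges match
up, and a bounded number of nodes is enough to meet it.

\begin{thebibliography}{99}

\bibitem{AF90}
M.~Ajtai and R.~Fagin.
\newblock Reachability is harder for directed than for undirected finite graphs.
\newblock {\em J. Symbolic Logic}, 55(1):113--150, 1990.

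\bibitem{CW16}
W.~Charatonik and P.~Witkowski.
\newblock Bounded model checking of pointer programs revisited.
\newblock arXiv:1602.09061, 2016.

\bibitem{EHK18}
F.~Eisenbrand, C.~Hunkenschr\"oder, and K.-M. Klein.
\newblock Faster algorithms for integer programs with block structure.
\newblock In {\em ICALP}, 2018. arXiv:1802.06289.

\bibitem{FSV95}
R.~Fagin, L.~Stockmeyer, and M.~Y. Vardi.
\newblock On monadic NP vs.\ monadic co-NP.
\newblock {\em Information and Computation}, 120(1):78--92, 1995.

\bibitem{GIM18}
T.~Gogacz, Y.~Ib\'a\~nez-Garc\'ia, and F.~Murlak.
\newblock Finite query answering in expressive description logics with transitive roles.
\newblock In {\em KR}, 2018. arXiv:1808.03130.

\bibitem{GM13}
T.~Gogacz and J.~Marcinkowski.
\newblock On the BDD/FC conjecture.
\newblock In {\em PODS}, 2013.

\bibitem{GS80}
V.~S. Grinberg and S.~V. Sevastyanov.
\newblock Value of the Steinitz constant.
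\newblock {\em Functional Analysis and Its Applications}, 14(2):125--126, 1980.

\bibitem{PH05}
I.~Pratt-Hartmann.
\newblock Complexity of the two-variable fragment with counting quantifiers.
\newblock {\em J. Logic, Language and Information}, 14(3):369--395, 2005.

\bibitem{PH09}
I.~Pratt-Hartmann.
\newblock Data-complexity of the two-variable fragment with counting quantifiers.
\newblock {\em Information and Computation}, 207(8):867--888, 2009. arXiv:0806.1636.

\bibitem{Rabin}
M.~O. Rabin.
\newblock Decidability of second-order theories and automata on infinite trees.
\newblock {\em Trans. Amer. Math. Soc.}, 141:1--35, 1969.

\bibitem{YRSMB06}
G.~Yorsh, A.~Rabinovich, M.~Sagiv, A.~Meyer, and A.~Bouajjani.
\newblock A logic of reachable patterns in linked data-structures.
\newblock In {\em FoSSaCS}, pages 94--110, 2006. arXiv:0705.3610.

\bibitem{YRSMB07}
G.~Yorsh, A.~Rabinovich, M.~Sagiv, A.~Meyer, and A.~Bouajjani.
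\newblock A logic of reachable patterns in linked data-structures.
\newblock {\em J. Logic and Algebraic Programming}, 73:111--142, 2007.

\end{thebibliography}

\appendix

\section{Tree-Like Models}\label{app:tree}

This appendix is not needed for Theorem~\ref{the:main}. The statement and the graph operations are
those of~\cite{YRSMB06}. We replace the repair process of that paper by an extremal choice, and its
case analysis of merges by a count. The \emph{Gaifman graph} of a graph is the undirected graph that
joins two distinct nodes whenever there is an edge between them.

\begin{proposition}
Let $\phi$ be a conjunction of $\LRPtwo$ constraints and of $m$ assertions ``there is an $R$-path from
$c_1$ to $c_2$'', where each such $R$ has an automaton with at most $s$ states. If $\phi$ has a model
$G$, then it has a finite model whose Gaifman graph becomes a forest after deleting at most $2sm|C|$
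edges.
\end{proposition}

\begin{proof}
The number of deletions needed is $\#\text{edges}-\#\text{nodes}+\#\text{components}$, counted in the
Gaifman graph. Call a finite graph $S$ a \emph{candidate} if this number is at most $2sm|C|$, $S$
satisfies the $m$ assertions, and there is an edge-preserving map $g\colon S\to G$ such that $x$ and
$g(x)$ always pass the same tests.

To obtain one candidate, start with the named nodes of $G$. For each assertion, follow a shortest
sequence of moves that establishes it. Copy the edges that it traverses, making a fresh copy of an
unnamed node whenever a step enters it. A named node occurs in at most $s$ configurations of each
sequence, so it meets at most $2sm$ edges. Deleting the edges at named nodes leaves disjoint paths.

Take a candidate $S$ with the fewest nodes and, among those, the most labeled edges. Suppose that
$\bar b$ violates a constraint $c[R](N\Rightarrow\psi)$ of $\phi$ in $S$. Since $g$ preserves $R$-paths
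and atoms, $\psi(g(\bar b))$ holds in $G$, and so the pattern is not negative. If it is an edge pattern,
add the missing edge; the Gaifman graph does not change. If it is an equality pattern, then
$b_i\ne b_j$ and $g(b_i)=g(b_j)$, and we identify $b_i$ with $b_j$. These nodes are adjacent or have a
common neighbor, so the Gaifman graph loses one node, at least one edge, and no component. In both cases
the $m$ paths survive, and $g$ induces a map of the required kind. The result is a candidate, which
contradicts the choice of $S$. Hence $S\models\phi$. \qed
\end{proof}

\end{document}
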